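# Chern–Simons Classes of Flat Bundles on $\partial\bar\partial$-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reznikov's solution of Bloch's conjecture shows that the Chern–Simons classes of degree at least three of a flat bundle on a complex projective manifold are torsion. We ask whether this follows from Hodge theory alone, that is, whether it holds on every compact complex manifold satisfying the $\partial\bar\partial$-lemma. We show that in degree three the $\partial\bar\partial$-lemma imposes no restriction at all. Every class in the third homology of the discrete group $SL_N(\mathbb C)$, $N\ge 3$, is carried by a flat bundle on a balanced $\partial\bar\partial$-threefold with trivial canonical bundle. We also compute the image of the Chern–Simons classes in the intermediate Jacobian of these threefolds.

## 1. Introduction

The Chern classes of a flat vector bundle vanish in rational cohomology. In their place one has the secondary classes $\hat c_k\in H^{2k-1}(X,\mathbb C/\mathbb Z)$ of Cheeger and Simons [CS], which record invariants such as the volume of a hyperbolic manifold. Bloch [Bl] conjectured that on a complex projective manifold their images in Deligne cohomology are torsion for $k\ge2$. Reznikov [Re] proved that the classes $\hat c_k$ themselves are torsion. His proof combines Borel's theorem on regulators with the pluriharmonicity of harmonic maps, and the second ingredient uses a Kähler metric.

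Much of Kähler geometry needs only the $\partial\bar\partial$-lemma, including the Hodge decomposition and formality [DGMS]. The lemma also holds on interesting non-Kähler spaces, such as general Clemens manifolds [Fr]. It is therefore natural to ask whether Reznikov's theorem extends to all compact $\partial\bar\partial$-manifolds. Our main result (see Theorem 4.5) answers this negatively and determines which values $\hat c_2$ can take. Group homology is always that of the underlying discrete group.

**Theorem 1.1.** *Let $N\ge3$ and $\xi_1,\dots,\xi_m\in H_3(SL_N(\mathbb C),\mathbb Z)$. There exist a compact complex threefold $X$, a class $z\in H_3(X,\mathbb Z)$ and representations $\rho_i:\pi_1(X)\to SL_N(\mathbb C)$ such that:*

1. *$X$ satisfies the $\partial\bar\partial$-lemma, is balanced, and has trivial canonical bundle.*
2. *$h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1$, and all other Hodge numbers of $X$ vanish.*
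3. *$(\rho_i)_*z=\xi_i$ for every $i$.*

So any period of $\hat c_2$ that occurs for a flat $SL_N(\mathbb C)$-bundle on some topological space already occurs on such a threefold. The dimension is optimal.

**Corollary 1.2.** *A compact $\partial\bar\partial$-manifold of dimension $n$ carrying a flat $SL_2(\mathbb C)$-bundle with $\hat c_2$ of infinite order exists if and only if $n\geq3$.*

Our second result (see Theorem 4.7) concerns Bloch's original formulation. Let $\mathcal R\subset\mathbb C/\mathbb Q$ be the rational span of the values of $\hat c_2$ on the groups $H_3(SL_N(\mathbb C),\mathbb Z)$. Let $\bar c_2(\rho)$ be the image of $\hat c_2(\rho)$ in the rational intermediate Jacobian
$$J(X)_{\mathbb Q}=H^3(X,\mathbb C)/\big(F^2H^3(X,\mathbb C)+H^3(X,\mathbb Q)\big).$$

**Theorem 1.3.** *Some flat $SL_N(\mathbb C)$-bundle on one of the threefolds of Definition 4.1 has $\bar c_2\neq0$ if and only if $\dim_{\mathbb Q}\mathcal R\ge2$. This inequality holds if there are two closed hyperbolic 3-manifolds whose volumes have irrational ratio.*

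The ingredients are classical, and we claim no novelty for the threefolds themselves, which are finite quotients of manifolds $\Gamma\backslash SL_2(\mathbb C)$.

- The Dolbeault cohomology of $\Gamma\backslash SL_2(\mathbb C)$ is known from work of Ghys [Gh] and Akhiezer [Ak]. Kasuya and Stelzig [KS] studied the Hodge theory of such parallelizable manifolds.
- Fine and Panov [FP] used related quotients to build non-Kähler Calabi–Yau threefolds.
- The description of the complex volume as a period goes back to Yoshida [Yo].
- Representing $K$-theory classes by homology spheres is an idea of Hausmann and Vogel [HV]. The passage to hyperbolic manifolds follows Boileau and Wang [BW].

The contribution of this paper is to combine these into the two theorems above, of which we know no earlier statement.

The results fall short of a complete picture in two ways. We treat only $\hat c_2$, and say nothing about $\hat c_k$ for $k\ge3$. We also do not prove that $\dim_{\mathbb Q}\mathcal R\ge 2$. The failure of Reznikov's theorem is therefore unconditional, while the failure of Bloch's weaker statement is only reduced to an irrationality problem.

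Section 2 collects what we need about Chern–Simons classes and the $\partial\bar\partial$-lemma. Section 3 represents homology classes of groups by hyperbolic rational homology spheres. Section 4 constructs the threefolds, computes their Hodge structure and proves the main results.

## 2. Background on Chern–Simons classes and the $\partial\bar\partial$-lemma

### 2.1. Chern–Simons classes

The universal class $\hat c_2\in H^3(SL_N(\mathbb C),\mathbb C/\mathbb Z)$ of [CS] is compatible with the inclusions $SL_N\subset SL_{N+1}$. For a connected manifold $X$ and a representation $\rho:\pi_1(X)\to SL_N(\mathbb C)$, we write $\hat c_2(\rho)\in H^3(X,\mathbb C/\mathbb Z)$ for its pullback. Thus
$$\langle\hat c_2(\rho),z\rangle=\langle\hat c_2,\rho_*z\rangle,\qquad z\in H_3(X,\mathbb Z). \tag{2.1}$$

Suppose the flat bundle has a global unimodular frame in which the connection is $d+A$. Then, with a fixed choice of the universal sign,
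$$\hat c_2(\rho)=\Big[\frac1{24\pi^2}\operatorname{tr}(A\wedge A\wedge A)\Big]\mod \mathbb Z. \tag{2.2}$$

Let $M$ be a closed oriented hyperbolic 3-manifold. Its holonomy lifts to an embedding $\rho_0:\pi_1(M)\to SL_2(\mathbb C)$ [Cu], and by [Yo]
$$\operatorname{Im}\langle\hat c_2(\rho_0),[M]\rangle=\pm\frac{\operatorname{vol}(M)}{4\pi^2}. \tag{2.3}$$

### 2.2. The $\partial\bar\partial$-lemma

A compact complex manifold is a *$\partial\bar\partial$-manifold* if every $d$-exact form that is $\partial$-closed and $\bar\partial$-closed is $\partial\bar\partial$-exact. A Hermitian metric $\omega$ in complex dimension $n$ is *balanced* if $d\omega^{n-1}=0$. We use the following criterion.

**Theorem 2.1** ([DGMS, (5.21)]). *A compact complex manifold $X$ is a $\partial\bar\partial$-manifold if and only if its Frölicher spectral sequence degenerates at $E_1$ and*
$$H^k(X,\mathbb C)=F^pH^k\oplus\overline{F^{k+1-p}H^k}\qquad\text{for all }p,k.$$

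## 3. Homology classes and hyperbolic rational homology spheres

In this section $G$ is a finitely generated group with finite abelianization. All 3-manifolds are closed, connected and oriented. We say that $M$ *carries* $\xi\in H_3(G,\mathbb Z)$ if there is a map $f:M\to BG$ with $f_*[M]=\xi$.

**Lemma 3.1.** *Every $\xi\in H_3(G,\mathbb Z)$ is carried by a rational homology sphere.*

*Proof.* Oriented bordism agrees with integral homology in degree three, so some $f:M\to BG$ carries $\xi$. Take connected sums with copies of $S^1\times S^2$, mapped through $S^1$ to generators of $G$. This does not change the class, and makes $\pi_1(M)\to G$ surjective.

Let $K$ be the kernel of this surjection. The sequence $K\to H_1(M,\mathbb Z)\to H_1(G,\mathbb Z)\to0$ is exact and its last group is finite. If $b_1(M)>0$, there is therefore a knot $k\subset M$ that is null-homotopic in $BG$ and nonzero in $H_1(M,\mathbb Q)$.

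Attach a 2-handle to $M\times[0,1]$ along $k\times\{1\}$, with any framing. The map $f$ extends over the handle, so the new boundary component $M'$ also carries $\xi$. The homomorphism $\pi_1(M')\to G$ is still surjective, because $\pi_1(M\setminus k)\to\pi_1(M)$ is surjective.

By Poincaré duality some closed oriented surface has nonzero intersection number with $k$. Hence the meridian of $k$ vanishes in $H_1(M\setminus k,\mathbb Q)$, and this group equals $H_1(M,\mathbb Q)$. The surgery kills a longitude, whose class is $[k]\ne0$. Thus $b_1(M')=b_1(M)-1$, and we conclude by induction. ∎

**Proposition 3.2.** *Every $\xi\in H_3(G,\mathbb Z)$ is carried by a hyperbolic rational homology sphere.*

*Proof.* Take $f:M\to BG$ as in Lemma 3.1. By a theorem of Myers [My], together with Thurston's hyperbolization theorem, $M$ contains a null-homotopic knot $k$ whose complement is hyperbolic of finite volume. Let $T$ be a closed tubular neighbourhood of $k$, and let $W$ be the closure of $M\setminus T$. Let $\mu$ be a meridian and $\lambda$ the longitude that is null-homologous in $W$.

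Let $M_q$ be the Dehn filling of $W$ along $\mu+q\lambda$. Since $\lambda=0$ in $H_1(W,\mathbb Z)$, we have $H_1(M_q,\mathbb Z)\cong H_1(M,\mathbb Z)$. By Thurston's Dehn surgery theorem, $M_q$ is hyperbolic for large $q$.

The restriction $f|_T$ is null-homotopic, so after a homotopy we may assume it is constant. Extend $f|_W$ to $f_q:M_q\to BG$ by the same constant. Both $f_*[M]$ and $(f_q)_*[M_q]$ equal the image of $[W,\partial W]$ in $H_3(BG,\mathrm{pt};\mathbb Z)=H_3(G,\mathbb Z)$. Hence $M_q$ carries $\xi$. ∎

**Corollary 3.3.** *Let $N\ge3$ and $\xi_1,\dots,\xi_m\in H_3(SL_N(\mathbb C),\mathbb Z)$. There are a hyperbolic rational homology sphere $M$ and representations $\sigma_i:\pi_1(M)\to SL_N(\mathbb C)$ with $(\sigma_i)_*[M]=\xi_i$.*

*Proof.* For a finitely generated subring $R\subset\mathbb C$, let $E_N(R)$ be the group generated by the elementary matrices $e_{ij}(a)$, $a\in R$. For distinct $i,j,l$ we have
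$$e_{ij}(a+b)=e_{ij}(a)e_{ij}(b),\qquad e_{ij}(ab)=[e_{il}(a),e_{lj}(b)].$$
These relations show that $E_N(R)$ is finitely generated and perfect.

The group $SL_N(\mathbb C)$ is the directed union of the groups $E_N(R)$. So for a suitable $R$, every $\xi_i$ lifts to a class $\tilde\xi_i\in H_3(E_N(R),\mathbb Z)$. Apply Proposition 3.2 to $G=E_N(R)^m$ and $\xi=\sum_i(\iota_i)_*\tilde\xi_i$, where $\iota_i$ is the inclusion of the $i$-th factor. Composing with the $m$ projections gives the representations $\sigma_i$. ∎

## 4. Threefolds over hyperbolic homology spheres and their flat bundles

### 4.1. The construction

Fix a hyperbolic rational homology sphere $M$, and let $\Gamma\subset SL_2(\mathbb C)$ be the image of a lift $\rho_0$ of its holonomy. Write $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$, and let $Q\subset SU(2)$ be the quaternion group of order eight.

The compact complex manifold $Y=\Gamma\backslash SL_2(\mathbb C)$ is a principal $SU(2)$-bundle over $M$ under right translation. In particular $Q$ acts on $Y$ freely and holomorphically.

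**Definition 4.1.** The threefold associated with $M$ is $X_M=Y/Q$.

Every principal $SU(2)$-bundle on a 3-manifold is trivial, so
$$Y\cong M\times SU(2),\qquad X_M\cong M\times SU(2)/Q \tag{4.1}$$
as smooth manifolds. Thus $X_M$ has the rational homology of $S^3\times S^3$.

Let $p:X_M\to M$ be the projection. Let $z,\phi\in H_3(X_M,\mathbb Z)$ be the images of a section and of a fibre of $Y\to M$. They form a basis of $H_3(X_M,\mathbb Q)$, and $p_*z=[M]$.

Let $\theta=g^{-1}dg$ be the Maurer–Cartan form. The form
$$\Omega=\frac1{24\pi^2}\operatorname{tr}(\theta\wedge\theta\wedge\theta)$$
is holomorphic, bi-invariant and nowhere zero. It descends to $Y$ and to $X_M$, and trivializes their canonical bundles. We orient the fibre so that $\int_\phi\Omega=1$.

### 4.2. Hodge theory

The next lemma is a special case of the results of [Ak, Gh]. We include a short proof.

**Lemma 4.2.** *$H^q(Y,\mathcal O)$ vanishes for $q=1,2$. For $q=0,3$ it is one-dimensional, and right translations act on it trivially.*

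*Proof.* The complexified left-invariant vector fields form the Lie algebra $\mathfrak g\oplus\bar{\mathfrak g}$. In a left-invariant coframe, the Dolbeault complex $\Omega^{0,\bullet}(Y)$ is the Chevalley–Eilenberg complex of $\bar{\mathfrak g}$ with coefficients in $C^\infty(Y)$.

Let $C$ and $\bar C$ be the Casimir operators of $\mathfrak g$ and $\bar{\mathfrak g}$, acting on the coefficients. Fix a left-invariant Hermitian metric. Then $\bar\partial$ and $\bar\partial^*$ are matrices of left-invariant differential operators, so they commute with $C$ and $\bar C$. Hence $C$ and $\bar C$ preserve the space of harmonic $(0,q)$-forms.

The formal adjoint of $v\in\mathfrak g$ is $-\bar v$, so $C$ and $\bar C$ are adjoint to each other on this space. The Casimir operator of a semisimple Lie algebra acts as zero on its cohomology with any coefficients. Therefore $\bar C$, and with it $C$, vanishes on harmonic forms. So $H^q(Y,\mathcal O)$ is a finite-dimensional $\mathfrak g$-module with zero Casimir operator, and is thus a trivial module.

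The Frölicher spectral sequence of $Y$ has $E_1^{p,q}=\Lambda^p\mathfrak g^*\otimes H^q(Y,\mathcal O)$, with $d_1$ the Chevalley–Eilenberg differential of $\mathfrak g$. It follows that
$$E_2^{p,q}=H^p(\mathfrak g)\otimes H^q(Y,\mathcal O).$$
Since $H^2(\mathfrak g)=0$, we get $H^1(Y,\mathcal O)=E_2^{0,1}=E_\infty^{0,1}$. This vanishes because $b_1(Y)=0$ by (4.1).

The canonical bundle of $Y$ is trivial, so Serre duality gives $H^2(Y,\mathcal O)=0$ and $\dim H^3(Y,\mathcal O)=1$. Finally, $SL_2(\mathbb C)$ is perfect, so it acts trivially on any one-dimensional representation. ∎

**Proposition 4.3.** *The nonzero Hodge numbers of $X_M$ are $h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1$. The threefold $X_M$ is a balanced $\partial\bar\partial$-manifold, and $F^2H^3(X_M,\mathbb C)=\mathbb C[\Omega]$.*

*Proof.* Right translations act on left-invariant forms through the coadjoint representation. By Lemma 4.2,
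$$H^q(X_M,\Omega^p)=(\Lambda^p\mathfrak g^*)^Q\otimes H^q(Y,\mathcal O).$$
As a representation of $Q$, the space $\mathfrak g$ is the sum of the three nontrivial characters of $Q/\{\pm1\}$. Hence $\mathfrak g^*$ and $\Lambda^2\mathfrak g^*\cong\mathfrak g$ have no invariants, while $\Lambda^0\mathfrak g^*$ and $\Lambda^3\mathfrak g^*$ are trivial. This gives the Hodge numbers.

Their sum is $4$, which by (4.1) is also the sum of the Betti numbers. So the Frölicher spectral sequence degenerates at $E_1$. In degree three,
$$F^1H^3=F^2H^3=F^3H^3=\mathbb C[\Omega].$$
We have $\Omega\wedge\Omega=0$ and $\int_{X_M}\Omega\wedge\bar\Omega\neq0$, so $[\Omega]$ and $[\bar\Omega]$ are linearly independent. They therefore span $H^3(X_M,\mathbb C)$. The condition of Theorem 2.1 thus holds in degree three, and it is clear in degrees zero and six. So $X_M$ satisfies the $\partial\bar\partial$-lemma.

An $SU(2)$-invariant Hermitian product on $\mathfrak g$ defines a left-invariant metric $\omega$ that descends to $X_M$. The form $\omega^2$ is a linear combination of forms $\alpha\wedge\bar\beta$ with $\alpha,\beta\in\Lambda^2\mathfrak g^*$. Every such $\alpha$ is closed, because $\mathfrak g$ is unimodular. Hence $d\omega^2=0$. ∎

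Put $\tau=\int_z\Omega$. This number determines the Hodge structure on $H^3(X_M)$.

**Lemma 4.4.** *We have $\tau\equiv\langle\hat c_2(\rho_0),[M]\rangle \pmod{\mathbb Z}$. In particular, $\operatorname{Im}\tau=\pm\operatorname{vol}(M)/4\pi^2\ne0$.*

*Proof.* The pullback to $Y$ of the flat bundle defined by $\rho_0$ is $\Gamma\backslash(SL_2(\mathbb C)\times\mathbb C^2)$, where $\Gamma$ acts diagonally. The sections $g\mapsto(g,ge_1)$ and $g\mapsto(g,ge_2)$ are $\Gamma$-equivariant and form a global unimodular frame. In this frame the connection is $d+\theta$. By (2.2), the pullback of $\hat c_2(\rho_0)$ to $Y$ is $[\Omega]$ modulo $\mathbb Z$. Now evaluate on a section of $Y\to M$ and use (2.3). ∎

### 4.3. Realization of Chern–Simons classes

**Theorem 4.5.** *Let $N\ge3$ and $\xi_1,\dots,\xi_m\in H_3(SL_N(\mathbb C),\mathbb Z)$. There are a hyperbolic rational homology sphere $M$ and representations $\rho_i:\pi_1(X_M)\to SL_N(\mathbb C)$ such that*
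$$(\rho_i)_*z=\xi_i,\qquad \langle\hat c_2(\rho_i),z\rangle=\langle\hat c_2,\xi_i\rangle .$$

*Proof.* Take $M$ and $\sigma_i$ from Corollary 3.3, and set $\rho_i=\sigma_i\circ p_*$. Then
$$(\rho_i)_*z=(\sigma_i)_*[M]=\xi_i.$$
The second equality follows from (2.1). ∎

Together with Proposition 4.3 and the triviality of the canonical bundle, this proves Theorem 1.1.

*Proof of Corollary 1.2.* Let $M$ be any hyperbolic rational homology sphere, and let $\rho=\rho_0\circ p_*$. By Lemma 4.4, the period $\langle\hat c_2(\rho),z\rangle$ has nonzero imaginary part. So $\hat c_2(\rho)$ has infinite order.

For $n>3$, pull this bundle back to $X_M\times\mathbb P^{n-3}$. The product is a $\partial\bar\partial$-manifold by the Künneth formula and Theorem 2.1. Restriction to $X_M\times\{\mathrm{pt}\}$ shows that the class still has infinite order.

For $n=1$ there is no cohomology in degree three. A compact $\partial\bar\partial$-surface has even first Betti number, so by Kodaira it deforms to a projective surface. The statement to be excluded is topological, so Reznikov's theorem [Re] applies. ∎

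**Example 4.6.** The Weeks manifold is hyperbolic, with first homology $(\mathbb Z/5)^2$ and volume $0.9427\ldots$. The associated threefold has the Hodge diamond of a rigid Clemens manifold. It carries a flat bundle of rank two for which $\hat c_2$ has a period with imaginary part $\pm\,0.9427\ldots/4\pi^2$.

### 4.4. The intermediate Jacobian

Recall that $\mathcal R\subset\mathbb C/\mathbb Q$ is the rational span of the values of $\hat c_2$. By Lemma 4.4, the class of $\tau$ is a nonzero element of $\mathcal R$.

**Theorem 4.7.** *Let $\rho:\pi_1(X_M)\to SL_N(\mathbb C)$ be a representation, and let $\kappa\in\mathbb C$ represent $\langle\hat c_2(\rho),z\rangle$. Then $\bar c_2(\rho)=0$ in $J(X_M)_{\mathbb Q}$ if and only if $\kappa\in\mathbb Q+\mathbb Q\tau$.*

*Proof.* Evaluation on $(\phi,z)$ identifies $H^3(X_M,\mathbb C)$ with $\mathbb C^2$, and $H^3(X_M,\mathbb Q)$ with $\mathbb Q^2$. By Proposition 4.3 it identifies $F^2H^3$ with $\mathbb C\cdot(1,\tau)$.

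The class $\phi$ is represented by a map from the simply connected space $SU(2)$, so $\rho_*\phi=0$. Hence $\bar c_2(\rho)$ is the class of $(0,\kappa)$. It vanishes exactly when
$$(0,\kappa)=(a,b)+t(1,\tau)\qquad\text{for some }a,b\in\mathbb Q,\ t\in\mathbb C.$$
The first coordinate forces $t=-a\in\mathbb Q$, and the result follows. ∎

*Proof of Theorem 1.3.* Suppose $\dim_{\mathbb Q}\mathcal R=1$. Then for every $M$ the space $\mathcal R$ is spanned by the corresponding $\tau$. By Theorem 4.7, $\bar c_2(\rho)=0$ for every $\rho$.

Suppose instead that $\dim_{\mathbb Q}\mathcal R\ge2$. Choose $N\geq 3$ and $\xi_1,\xi_2\in H_3(SL_N(\mathbb C),\mathbb Z)$ whose values under $\hat c_2$ are linearly independent in $\mathbb C/\mathbb Q$. Theorem 4.5 realizes both classes on the same threefold $X_M$. Their values cannot both lie in the line spanned by $\tau$. So $\bar c_2(\rho_1)\neq 0$ or $\bar c_2(\rho_2)\neq 0$.

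Finally, by (2.3), two hyperbolic volumes with irrational ratio give two linearly independent elements of $\mathcal R$. ∎

**Remark 4.8.** Suppose that Bloch's statement, in the form $\bar c_2=0$, held for all compact $\partial\bar\partial$-threefolds. Then the volumes of all closed hyperbolic 3-manifolds would be rational multiples of a single number. This would contradict Milnor's conjecture on the rational independence of values of the Lobachevsky function [Mi].

## References

[Ak] D. Akhiezer, *Group actions on the Dolbeault cohomology of homogeneous manifolds*, Math. Z. 226 (1997).

[Bl] S. Bloch, *Applications of the dilogarithm function in algebraic K-theory and algebraic geometry*, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977).

[BW] M. Boileau and S. Wang, *Non-zero degree maps and surface bundles over $S^1$*, J. Differential Geom. 43 (1996).

[CS] J. Cheeger and J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167 (1985).

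[Cu] M. Culler, *Lifting representations to covering groups*, Adv. Math. 59 (1986).

[DGMS] P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, *Real homotopy theory of Kähler manifolds*, Invent. Math. 29 (1975).

[FP] J. Fine and D. Panov, *Hyperbolic geometry and non-Kähler manifolds with trivial canonical bundle*, Geom. Topol. 14 (2010).

[Fr] R. Friedman, *The $\partial\bar\partial$-lemma for general Clemens manifolds*, Pure Appl. Math. Q. 15 (2019).

[Gh] É. Ghys, *Déformations des structures complexes sur les espaces homogènes de $SL(2,\mathbb C)$*, J. Reine Angew. Math. 468 (1995).

[HV] J.-C. Hausmann and P. Vogel, *The plus construction and lifting maps from high dimensional manifolds*, Proc. Sympos. Pure Math. 32 (1978).

[KS] H. Kasuya and J. Stelzig, *Frölicher spectral sequence and Hodge structures on the cohomology of complex parallelisable manifolds*, Transform. Groups 28 (2023).

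[Mi] J. Milnor, *Hyperbolic geometry: the first 150 years*, Bull. Amer. Math. Soc. 6 (1982).

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993).

[Re] A. Reznikov, *All regulators of flat bundles are torsion*, Ann. of Math. 141 (1995).

[Yo] T. Yoshida, *The $\eta$-invariant of hyperbolic 3-manifolds*, Invent. Math. 81 (1985).
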